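\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP^1}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb C)}
\newcommand{\MDH}{\mathcal M_{DH}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title{Negative real sections through every flat connection}
\author{Claude}
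\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Exactly one twistor line passes through each stable point of the Deligne-Hitchin moduli space. L.~Heller and S.~Heller found other negative real sections on certain Riemann surfaces of high genus. We show that on every compact Riemann surface of genus $g\geq2$, every irreducible flat $\SL$-connection lies on infinitely many negative real sections, for every value $\lambda\in\C^*$ of the twistor parameter. For $g\geq3$ the same holds for every stable Higgs pair which is not nilpotent, and for $g=2$ it holds if the spectral curve is smooth. It fails when the Higgs field is zero.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be a compact Riemann surface of genus $g\geq2$. A solution of Hitchin's self-duality equations
\[F^\nabla=-[\Phi,\Phi^*],\qquad\bar\partial^\nabla\Phi=0\]
on a rank two bundle over $M$ determines a Higgs pair and a family of flat connections $\nabla+\lambda^{-1}\Phi+\lambda\Phi^*$. This family is a real holomorphic section of the Deligne-Hitchin moduli space $\MDH\to\CP$, called a twistor line. By the theorems of Hitchin \cite{Hi} and Donaldson \cite{Do}, each stable point of $\MDH$ lies on exactly one twistor line.

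Simpson \cite[\S4]{Si} asked whether there are other real sections. A stable real section has a sign, and twistor lines are negative. Biswas, Heller and R\"oser \cite{BHR} constructed positive sections. The main theorem of \cite{HH} provides, in each sufficiently large genus, one Riemann surface with a negative real section that is not a twistor line. S.~Heller \cite{He} then obtained such sections on every Riemann surface from real projective structures, and showed that they deform in families of the expected dimension. Heller, Schiemanowski and Weiss \cite{HSW} found examples of arbitrarily large energy on surfaces with a reflection symmetry.

These constructions do not allow one to prescribe a point on the section. We prove that any irreducible flat connection can be prescribed.

\begin{main}
Let $M$ be a compact Riemann surface of genus $g\geq2$, and let $x\in\MDH$ be a stable point over $\lambda_0\in\CP$.
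\begin{enumerate}
\item If $\lambda_0\in\C^*$, then infinitely many stable negative real sections pass through $x$.
\item The same holds if $\lambda_0\in\{0,\infty\}$ and $x=(E,\Phi)$ has $\det\Phi\neq0$. For $g=2$ we assume here that $\det\Phi$ has simple zeros.
\item If $\lambda_0\in\{0,\infty\}$ and $\Phi=0$, then the twistor line is the only stable negative real section through $x$.
\end{enumerate}
\end{main}

Part (1) has no genericity hypothesis. It includes $\lambda_0=1$, and it includes unitary representations and those with finite image. For $g\geq3$, the points not covered by (1) and (2) lie in the two nilpotent cones, which have real codimension $6g-4$ in $\MDH$. By (3), some points of these cones must be excluded. We do not settle the case of non-zero nilpotent Higgs fields, nor that of the remaining singular spectral curves in genus two.

The sections are built from local families of flat connections with a large parameter $R$, whose conformal structures move with $\lambda$ along a Teichm\"uller disc. The logarithms of their monodromies are governed by one harmonic function $f$ on a hyperelliptic curve over the $\lambda$-sphere. At a zero of $f$ the large term vanishes, and there we can insert the given connection. A second zero makes the section negative. The local families can be glued when $R$ satisfies a Bohr-Sommerfeld condition.

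Several ingredients have a history. Hyperelliptic spectral data are used for tori in \cite{HH}. The WKB abelianization follows Gaiotto, Moore and Neitzke \cite{GMN}. It is used to produce real monodromy in \cite{BDHH}, and Bohr-Sommerfeld conditions for real opers appear in \cite{Te}. Matching monodromies on different Riemann surfaces is in the spirit of grafting, see \cite{Ba}, and compare \cite{LM}. The degeneration of isomonodromic deformations to Hitchin flows is studied in \cite{LO,Ch}.

Section \ref{sec1} fixes the notation and proves (3). Section \ref{sec2} constructs the spectral data. Section \ref{sec3} contains the asymptotic analysis and the gluing procedure. Part (1) is proved in Section \ref{sec4}, and part (2) in Section \ref{sec5}.

\section{The Deligne-Hitchin moduli space $\MDH$}\label{sec1}

We use the conventions of \cite[\S1]{HH}, and put $n=3g-3$ and $\tau\lambda=-1/\bar\lambda$. Over $\C$, the space $\MDH$ parametrises polystable $\SL$ $\lambda$-connections $(\bar\partial,D)$ on $M$. Over $\C^*$, the monodromy of $\bar\partial+\lambda^{-1}D$ identifies it with $\C^*\times\mathcal M_B$, where $\mathcal M_B$ is the affine character variety, of dimension $2n$. The real structure is $(\lambda,\rho)\mapsto(\tau\lambda,\bar\rho)$, and it exchanges the fibres over $0$ and $\infty$.

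A section is \emph{stable} if all its values are stable. Such a section lifts over $\C$ to a family of $\lambda$-connections, with associated flat connections $\nabla^\lambda$. If it is real, there is a holomorphic family of $\SL$ gauge transformations $g(\lambda)$, unique up to sign, with
\begin{equation}\label{sign}
\nabla^\lambda.g(\lambda)=\overline{\nabla^{\tau\lambda}},\qquad g(\lambda)\overline{g(\tau\lambda)}=\pm\mathrm{Id}.
\end{equation}
The last sign is independent of the lift \cite[Lemma 2.15]{BHR}, and the section is called \emph{positive} or \emph{negative} accordingly. The circle action covering $\lambda\mapsto e^{i\theta}\lambda$ preserves stability, reality and the sign.

We write $M_m$ for the Riemann surface given by a point $m$ of Teichm\"uller space. A section of $\MDH(M)$ can be defined using a varying conformal structure.

\begin{lemma}\label{vary}
Let $m(\lambda)$ be a holomorphic germ with $M_{m(0)}=M$, and let $\dot\mu$ be a Beltrami differential representing $m'(0)$. A holomorphic family of $\lambda$-connections on $M_{m(\lambda)}$ with value $(\bar\partial,\Phi)$ at $\lambda=0$ has the same monodromies as a holomorphic family of $\lambda$-connections on $M$ with value $(\bar\partial+\dot\mu\Phi,\Phi)$.
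\end{lemma}
\begin{proof}
Represent $m(\lambda)$ by Beltrami differentials $\mu(\lambda)=\lambda\dot\mu+O(\lambda^2)$ depending holomorphically on $\lambda$. On a fixed smooth bundle, the flat connections then have the form $\lambda^{-1}\phi(\lambda)(dz+\mu(\lambda)d\bar z)+O(1)$. Their residue $\Phi$ has type $(1,0)$ on $M$, and their $(0,1)$-part on $M$ tends to $\bar\partial+\dot\mu\Phi$.
\end{proof}

\begin{proposition}\label{zero}
A stable negative real section $s$ with $s(0)=(E,0)$ is a twistor line.
\end{proposition}
\begin{proof}
The connections $\nabla^\lambda$ have no pole at $0$. By reality their monodromies extend to a holomorphic map $\CP\to\mathcal M_B$, which is constant. As $E$ is stable, $\nabla^0$ is irreducible, and the constant family $\nabla^0$ is a lift of $s$. So $g$ is independent of $\lambda$, and $g\bar g=-\mathrm{Id}$ makes $\nabla^0$ unitary. Hence $s$ is the twistor line of $(\nabla^0,0)$.
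\end{proof}

\section{Spectral data}\label{sec2}

Let $I_j=[a_j-\eps_j,a_j+\eps_j]$, $j=1,2$, be disjoint intervals in $\R^{>0}$. Let $\Omega\subset\CP$ be the complement of the four \emph{slits} $I_j$, $\tau I_j$. Let $\Sigma\to\CP$ be the double covering branched at their eight endpoints, and regard $\Omega$ as one of its sheets. A function on $\Sigma$ is \emph{odd} if it changes sign when the sheets are exchanged.

There is a unique odd function $f=u+iv$ on $\Sigma$, harmonic except over $0$ and $\infty$, such that on $\Omega$
\[f=\lambda^{-1}+O(1)\ \text{ near }0,\qquad f=\bar\lambda+O(1)\ \text{ near }\infty.\]
By uniqueness, $f(\bar\lambda)=\overline{f(\lambda)}$ and $f(\tau\lambda)=-f(\lambda)$ on $\Omega$. Thus $u$ and the normal derivative of $v$ vanish on the slits, and $v$ vanishes on the rest of the real axis. We lift $\tau$ to $\Sigma$ so that $f\circ\tau=f$ there.

Locally $f=\alpha+\bar\beta$, with holomorphic functions that are unique up to $(\alpha,\beta)\mapsto(\alpha+c,\beta-\bar c)$. Put
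\[\cU=\alpha+\beta,\qquad\cV=\alpha-\beta,\qquad\text{so that }\ \re\cU=u,\quad\im\cV=v.\]
The function $\cV$ is single-valued on $\Omega$, its real part is constant on each slit, and $\overline{\cV(\tau\lambda)}=\cV(\lambda)$. At a zero of $f$ let $\mu=d\beta/d\alpha\in\CP$. The zero is \emph{non-degenerate} if $|d\alpha|\neq|d\beta|$, and then its \emph{dilatation} is $K(\mu)=(1+|\mu|)/|1-|\mu||$.

\begin{proposition}\label{data}
Let $0<\lambda_0\leq1$. For every large $N$ the slits can be chosen with the following properties.
\begin{enumerate}
\item The zeros of $f$ are the branch points and the points over $\lambda_0,\lambda_1,\tau\lambda_0,\tau\lambda_1$, for some $\lambda_1\in(0,1)\setminus\{\lambda_0\}$. They are non-degenerate, and $\mu(\lambda_0)\neq0,\infty$.
\item The real numbers $d=\cV(\lambda_1)-\cV(\lambda_0)$ and $d_j=\re\cV(I_j)-\cV(\lambda_0)$, $j=1,2$, are linearly independent over $\Q$.
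\item We have $|\mu|<1$ at one end of $I_j$ and $|\mu|>1$ at the other. If $K_j$ is the larger of the two dilatations, then, as $N\to\infty$,
\[a_1\to0,\qquad a_2\to1,\qquad K_1\eps_1/a_1\to0,\qquad K_2\eps_2\to0.\]
\end{enumerate}
\end{proposition}
\begin{proof}
Call a quantity \emph{negligible} if it is $O(N^{-k})$ for every $k$. We approximate $u$ and $\cV$ by
\[u_*=\re(\lambda^{-1}+\lambda)+\kappa_1\ell_1+\kappa_2\ell_2,\qquad\cV_*=\lambda^{-1}-\lambda,\qquad\text{where }\ \ell_j=\log\Big|\frac{\lambda-a_j}{1+a_j\lambda}\Big|.\]

\emph{Step 1: the model.} Take $a_1=N^{-6}$. We choose $a_2$ and $\lambda_1$, and determine $\kappa_1,\kappa_2$ by the linear equations $u_*(\lambda_0)=u_*(\lambda_1)=0$.

If $\lambda_0=1$, take $a_2=1+N^{-1}$ and $\lambda_1=N^{-2}$. Then $\kappa_1\sim N^2/(2\log N)$ and $\kappa_2\sim2/\log N$.

If $\lambda_0<1$, take $a_2=1$. Up to errors $O(a_1)$, the equations say that $\kappa_1+\kappa_2\psi=\varphi$ at $\lambda_0$ and $\lambda_1$, where
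\[\varphi(x)=\frac{x+x^{-1}}{\log(1/x)},\qquad\psi(x)=\frac{\log\frac{1+x}{1-x}}{\log(1/x)},\qquad0<x<1.\]
Here $\psi'>0$, and $\varphi\to\infty$ at both ends. Since $x+x^{-1}+\kappa\log x$ has positive second derivative in $\log x$, the only critical point of $\varphi$ is a non-degenerate minimum. So $(\varphi(x)-\varphi(\lambda_0))/(x-\lambda_0)$ has a simple zero $x_0$. For the right sign in $\lambda_1=x_0\pm N^{-1}$ we obtain $\kappa_1\to\varphi(\lambda_0)$ and $0<\kappa_2\asymp N^{-1}$.

In both cases the determinant of the linear system has modulus at least $c/N$ for some $c>0$. Also $|u_*'(\lambda_0)|$ and $|\cV_*'(\lambda_0)|$ differ by at least $c/N$. Indeed, $u_*'(1)\to\infty$ in the first case. In the second, $u_*'(\lambda_0)=\log(1/\lambda_0)(\varphi'-\kappa_2\psi')(\lambda_0)+O(a_1)$.

Define $\eps_j$ by
\begin{equation}\label{eps}
\kappa_j\log\frac{2(1+a_j^2)}{\eps_j}=a_j+a_j^{-1}+\kappa_i\ell_i(a_j),\qquad\{i,j\}=\{1,2\}.
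\end{equation}
Then $\log(1/\eps_j)\geq cN$, so $\eps_j$ is negligible. All these estimates persist when the parameters are moved by a sufficiently high power of $1/N$.

\emph{Step 2: the errors.} Define $w_j$ by $\lambda=a_j+\frac{\eps_j}2(w_j+w_j^{-1})$ and $|w_j|\geq1$, and put $G_j=\log|\eps_jw_j/2|$. In $u_*$, replace $\ell_j$ by $G_j-G_j\circ\tau-\log|\lambda|$. By \eqref{eps} the resulting function is negligible on the slits. By the maximum principle it differs negligibly from $u$ on $\Omega$.

The harmonic function $\re(\cV-\cV_*)$ has zero flux around each slit, and negligible oscillation on each slit. The union of its ranges on the slits is connected, because a level set in a gap would separate the slits into two groups and carry non-zero flux. Hence its oscillation on $\Omega$ is negligible. After normalising $\cV$, we conclude that $u-u_*$, $\cV-\cV_*$ and their derivatives are negligible at distance at least $N^{-8}$ from the slits.

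\emph{Step 3: adjusting the parameters.} The continuous map
\[(a_1,a_2,\lambda_1,\kappa_1,\kappa_2)\longmapsto(d_1,d_2,d,u(\lambda_0),u(\lambda_1))\]
is a negligible perturbation of the map formed with $u_*$ and $\cV_*$. The Jacobian of the latter is block triangular. Its inverse and the second derivatives are bounded by powers of $N$. By Brouwer's theorem, the image of a ball of radius $N^{-k}$, for any large fixed $k$, contains a neighbourhood of the model value. So we can achieve (2) together with $u(\lambda_0)=u(\lambda_1)=0$.

\emph{Step 4: the zeros.} The maximum principle gives $v<0$ on the upper half plane and on the upper sides of the open slits. Hopf's lemma gives $\cV'<0$ on the real axis outside the slits. So, apart from the branch points, the zeros of $f$ are the real zeros of $u$ in $\Omega$.

If $y^2$ is the polynomial of degree eight defining $\Sigma$, then $\cU'=Q(\lambda)/(\lambda^2y)$ with $\deg Q=6$. Between $I_1$ and $I_2$, the function $u$ vanishes at both ends and at $\lambda_0,\lambda_1$. Rolle's theorem gives three roots of $Q$ there, and their antipodes are the other three. It follows that $\lambda_0$ and $\lambda_1$ are simple zeros of $u$, and that $u$ has no other positive zeros outside the slits. At these two points $\mu=(\cU'-\cV')/(\cU'+\cV')$ with $\cU'$ and $\cV'$ real and non-zero, so $|\mu|\neq1$. By Step 1, $\mu(\lambda_0)\neq0,\infty$.

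\emph{Step 5: the branch points.} Oddness gives expansions in $w=w_j$,
\[\cU=\kappa\log w+\sum_{k\geq1}A_k(w^k-w^{-k}),\qquad\cV=\mathrm{const}+\sum_{k\geq1}B_k(w^k-w^{-k}).\]
Apply Step 2 and Cauchy's formula on a circle of radius about $N^{-7}$ around $a_j$. This shows that $\kappa-\kappa_j$ and $2B_1/\eps_j-\cV_*'(a_j)$ are negligible, and that $|A_k|,|B_k|\leq N^C(N^C\eps_j)^k$ for a constant $C$. At the ends $w=\pm1$ we therefore have
\[\frac{d\cU}{d\cV}\sim\pm\frac{\kappa_j}{\eps_j\cV_*'(a_j)}.\]
This ratio is real and large. So the two zeros are non-degenerate, their values of $\mu$ lie on opposite sides of the unit circle, and $K_j\eps_j\sim\kappa_j/(1+a_j^{-2})$. As $\kappa_1a_1\to0$ and $\kappa_2\to0$, this proves (3).
\end{proof}

\section{Deformations}\label{sec3}

\subsection{Period coordinates}
Let $q\in H^0(M,K^2)$ have simple zeros. Let $S\to M$ be the double covering on which $q=\omega^2$, let $\sigma$ be its involution, and let $S^\circ$ be the complement of the ramification points. Put
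\[H=H^1(S,\C)^-,\qquad H_\R=H^1(S,\R)^-,\qquad\Lambda=H^1(S,\Z)^-,\qquad Z=[\omega]\in H,\]
where the minus sign denotes the part on which $\sigma$ acts by $-1$. We call a property of $q$ \emph{generic} if it holds on a residual subset of a small ball in $H^0(M,K^2)$.

Let $\mathcal Q$ be the bundle of holomorphic quadratic differentials over Teichm\"uller space, with local coordinates $(m,p)$ that are linear in $p$. Near a differential with simple zeros, the period map $\cZ(m,p)=[\sqrt p\,]\in H$ is a local biholomorphism \cite{Ve}. The image of $\partial_p\cZ$ is the space $H^{1,0}$ of odd holomorphic forms.

For $|\mu|<1$, the form $\omega+\mu\bar\omega$ defines a point $(m_\mu,p_\mu)\in\mathcal Q$. It depends holomorphically on $\mu$, and $\cZ(m_\mu,p_\mu)=Z+\mu\bar Z$. Denote the corresponding space $H^{1,0}$ by $H_\mu$. For $|\mu|>1$ we use $\bar\omega+\mu^{-1}\omega$ and the opposite orientation, so that $H_{1/\bar\mu}=\overline{H_\mu}$.

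Let $\|\cdot\|$ be the Hodge norm of $S$, and let $h(a)=i\int_Sa\wedge\bar a$. A $K$-quasiconformal map distorts Dirichlet integrals by a factor of at most $K$. Hence
\begin{equation}\label{qc}
\pm h(a)\geq\|a\|^2/K(\mu)\qquad\text{for }a\in H_\mu,
\end{equation}
with the plus sign exactly when $|\mu|<1$.

\begin{lemma}\label{indep}
Let $\mathbb K\subset\R$ be a countable field. For generic $q$, the $4n$ coordinates of $\re Z$ and $\im Z$ in a basis of $\Lambda$ are linearly independent over $\mathbb K$.
\end{lemma}
\begin{proof}
Since $Z(q)$ is holomorphic and homogeneous, it suffices to show that a class $X\in H$ with $\int X\wedge Z(q)=0$ on an open set of $q$ is zero. Differentiating once shows that $X$ annihilates the Lagrangian subspace $H_0$. So $X=[\phi/\omega]$ with $\phi\in H^0(K^2)$. Differentiating again and using the bilinear relations gives
\[\sum_{q(z)=0}\frac{\phi(z)\phi_1(z)\phi_2(z)}{q'(z)^2}=0\qquad\text{for all }\phi_1,\phi_2\in H^0(K^2).\]
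For $g\geq3$ the products $\phi_1\phi_2$ span $H^0(K^4)$, because $\deg K^2\geq2g+1$ \cite{Mu1}. Sections of $K^4$ take arbitrary values at the zeros of $q$, because $H^1(K^2)=0$. For $g=2$ the zeros form two pairs under the hyperelliptic involution, the two terms of a pair are equal, and $\phi_1=\phi_2$ can be chosen to vanish on exactly one pair.

In both cases $\phi$ vanishes at all zeros of $q$, so $X\in\C Z(q)$. As this holds for all $q$ in the open set and $Z$ is an immersion, $X=0$.
\end{proof}

\subsection{Abelianization of flat connections}
For $\zeta\in\C^*$, call a path in $S^\circ$ \emph{$\zeta$-increasing} if $\re(\zeta\omega)$ is positive on it. For a loop $\gamma$ in $S^\circ$, let $\tr_\gamma$ be the trace of the monodromy along its projection to $M$.

Consider flat connections
\[\nabla_R=\nabla-R\zeta\Phi+O(R^{-1}),\]
where $(E,\Phi)$ is a Higgs pair with $-\det\Phi=q$, and $\nabla$ induces the holomorphic structure of $E$. On $S^\circ$, project $\nabla$ to the eigenline of $\Phi$ with eigenvalue $\omega$. The resulting connection is flat. Indeed, flatness of $\nabla_R$ makes the curvature of $\nabla$ off-diagonal, and the off-diagonal parts of $\nabla$ have type $(1,0)$. Its holonomy $\chi$ satisfies $\sigma^*\chi=\chi^{-1}$. The local form $\Phi=\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)dz$ shows that $\chi=-1$ around each ramification point.

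\begin{lemma}\label{wkb}
Let $\gamma$ be a $\zeta$-increasing path, and write parallel sections as $(\psi_1,\psi_2)$ in an eigenframe of $\Phi$. For large $R$, parallel transport along $\gamma$ maps the cone $|\psi_2|\leq|\psi_1|$ into a cone $|\psi_2|\leq C|\psi_1|/R$, and expands its vectors by a factor comparable to $\exp(R\re\int_\gamma\zeta\omega)$. If $\gamma$ is closed, then
\[\tr_\gamma\nabla_R=\chi(\gamma)\exp\Big(R\int_\gamma\zeta\omega\Big)\big(1+O(R^{-1})\big).\]
The estimates are uniform in compact families.
\end{lemma}
\begin{proof}
The ratio $r=\psi_2/\psi_1$ satisfies $\dot r=-2R\zeta\omega(\dot\gamma)r+O(1)$ as long as $|r|\leq1$. So the cone is invariant, the final value of $r$ is $O(R^{-1})$, and $\int|r|=O(R^{-1})$. Now integrate the equation for $\psi_1$. For a loop, apply this to the eigenline of the monodromy inside the cone.
\end{proof}

Fix a spin structure, and locally a projective connection $Q_m$ on $M_m$ depending holomorphically on $m$. Let $\Op(m,p)\in\mathcal M_B$ be the monodromy of the oper $\psi''=(Q_m+p)\psi$ on sections of $K^{-1/2}$. It is irreducible and holomorphic in $(m,p)$.

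Lemma \ref{wkb} applies to $\Op(m,R^2p)$ in the frame $(\psi,\psi'/R)$. Here $\chi$ is the monodromy $\chi_*$ of $\omega^{-1/2}$. It takes values in $\{\pm1\}$, so it is unchanged by deformation and by complex conjugation. The group of characters of $H_1(S,\Z)$ inverted by $\sigma$ is connected, because $S\to M$ is ramified \cite{Mu2}. Thus every $\chi$ as above equals $\chi_*e^\theta$ for some $\theta\in H$, unique modulo $2\pi i\Lambda$.

Call a Higgs pair $(E,\Psi)$ \emph{regular} if $E$ is a stable bundle, $\det\Psi$ has simple zeros, and $\det\colon H^0(K\End_0E)\to H^0(K^2)$ is a local biholomorphism at $\Psi$. All holomorphic connections on such an $E$ are irreducible.

\begin{lemma}\label{systems}
\begin{enumerate}
\item Let $\rho$ be irreducible and $|\mu|\neq0,1,\infty$. For generic $q$, the holomorphic bundle underlying $\rho$ on $M_{m_\mu}$ has a regular Higgs field with $-\det\Psi=p_\mu$.
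\item Let $|\mu|\neq1$. For generic $q$, every coset of $iH_\R$ in $H$ contains a point $\theta$ such that $\chi_*e^\theta$ is the holonomy $\chi$ of a triple $(E,\nabla,\Psi)$ on $M_{m_\mu}$, where $(E,\Psi)$ is regular, $-\det\Psi=p_\mu$, and $\nabla$ is a holomorphic connection. The triple can locally be chosen holomorphically in $(\mu,\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $V_m$ be the bundle underlying $\rho$ on $M_m$. Outside a proper analytic set of $m$, it has no non-zero nilpotent Higgs field \cite{BHH}. We recall the reason. The exceptional set is analytic by Remmert's theorem. If it were everything, there would locally be a holomorphic family of nilpotent fields $\Psi\in H^0(KL^2)$ with kernels $L\subset V_m$. Let $B\in H^0(KL^{-2})$ be the second fundamental form of $L$. Since $L$ deforms in every direction $\nu\in H^1(K^{-1})$, the class $\nu B\in H^1(L^{-2})$ vanishes. Pairing with $\Psi$ gives $B\Psi=0$, which contradicts irreducibility.

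For the remaining $m$ the bundle $V_m$ is stable, since $H^0(KL^2)\neq0$ if $\deg L\geq0$. Moreover $\det$ is a homogeneous map between spaces of dimension $n$ whose only zero is the origin. It is therefore finite and surjective, and its critical values form a proper analytic subset of $\mathcal Q$ over these $m$.

It remains to see that the points $(m_\mu,p_\mu)$, as $q$ varies, do not locally lie in a proper analytic subset. Their periods are $Z(q)+\mu\overline{Z(q)}$. The complexification of this map is a local biholomorphism, because $H=H_0\oplus\overline{H_0}$ and $\mu\neq0,\infty$. This proves (1).

(2) For generic $q$ there is a regular pair over $(m_\mu,p_\mu)$. This follows from (1), or, if $\mu\in\{0,\infty\}$, from the existence of very stable bundles on $M$ \cite{La}. The eigenline identifies the Higgs pairs with this determinant with the Prym variety $P=H/(H_\mu+2\pi i\Lambda)$ \cite{BNR}. The regular pairs form a non-empty open subset.

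The connection induced on the eigenline is logarithmic with fixed residues. So the class of $\theta$ in $P$ is that of the eigenline, up to a fixed translation. Adding a Higgs field $\phi$ to $\nabla$ changes $\theta$ by the class of $-\tr(\phi\Psi)/(2\sqrt{p_\mu})$, and by regularity this is an isomorphism onto $H_\mu$. Hence $\theta$ is a local coordinate on the space of triples, and it takes all values over a non-empty open subset of $P$. Finally, each coset of $iH_\R$ maps onto $P$.
\end{proof}

\subsection{Matching monodromies}
Call $\zeta\in\C^*$ \emph{good} if the measured foliation $F_\zeta=|\re(\zeta\omega)|$ on $M$ has no saddle connections, and distinct multicurves have distinct intersection numbers with $F_\zeta$. The second property holds for almost every measured foliation \cite[Proposition 1.5]{MS}. It therefore holds outside countably many closed nowhere dense sets. The map $q\mapsto F_\zeta$ is a homeomorphism onto the space of measured foliations \cite{HM}. So for generic $q$, every $\zeta$ with rational argument is good.

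\begin{lemma}\label{loops}
For every $\zeta$, each point of $S^\circ$ lies on a $\zeta$-increasing loop, and these loops span $H^*$. If $\zeta$ is good, each essential closed curve $c$ in $M$ is homotopic to the projection of a $\zeta$-increasing loop $\gamma$, and $\re\int_\gamma\zeta\omega=i(F_\zeta,c)$.
\end{lemma}
\begin{proof}
Choose a $\zeta$-increasing direction in which the straight line flow on $S$ is minimal. The points reached from a given point by increasing paths form an open set containing a dense orbit. The points from which a given point is reached form a non-empty open set. Hence any two points are joined by an increasing path. Closing up each decreasing side of a polygonal loop in this way writes its class as a difference of sums of increasing loops.

If $\zeta$ is good, the flat geodesic homotopic to $c$ is transverse to $F_\zeta$ away from the zeros of $q$. At a zero, the three singular leaves bound three sectors of angle $\pi$. The geodesic enters and leaves through different sectors, so it can be pushed across their common side while staying transverse. A transverse closed curve lifts to an increasing loop and realises the intersection number.
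\end{proof}

\begin{definition}
Let $U\subset\C^*$ be open, let $f\colon U\to\C^*$ be continuous, and let $W\colon U\to H$ be holomorphic with $\re W=\re(fZ)$. A \emph{chart with phase $W$} is a family of holomorphic maps $\rho_R(\lambda,y)\in\mathcal M_B$, defined for large $R$ on any given compact subset of an open set in $U\times\C^{2n}$, such that
\begin{equation}\label{chart}
\tr_\gamma\rho_R(\lambda,y)=\chi_*(\gamma)\exp\langle RW(\lambda)+A(\lambda,y),\gamma\rangle\,(1+o(1))
\end{equation}
for every $f(\lambda)$-increasing loop $\gamma$, locally uniformly in $(\lambda,y)$. Here $A$ is holomorphic, and each $A(\lambda,\cdot)\colon\C^{2n}\to H$ is an affine isomorphism.
\end{definition}

Applying $\sigma$ shows that the notion is unchanged if $f$, $W$ and $A$ all change sign.

\begin{proposition}\label{match}
Let $\rho^1_R,\rho^2_R$ be charts for the same $f$, and suppose that $f(\lambda)$ is good for a dense set of $\lambda$. Assume that, along a sequence $R\to\infty$, we have $R(W_1-W_2)\to c$ modulo $2\pi i\Lambda$. Define $T$ by $A_2(\lambda,T(\lambda,y))=A_1(\lambda,y)+c$. Then on compact sets where both sides are defined, and for large $R$, there is a unique holomorphic map $T_R$ near $T$ with
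\[\rho^2_R(\lambda,T_R(\lambda,y))=\rho^1_R(\lambda,y).\]
Moreover $T_R\to T$.
\end{proposition}
\begin{proof}
The assertion is local. Choose increasing loops $\gamma_1,\dots,\gamma_{2n}$ forming a basis of $H^*$, and let $Y=(\tr_{\gamma_1},\dots,\tr_{\gamma_{2n}})$. By \eqref{chart}, the equation $Y(\rho^2_R(\lambda,T_R))=Y(\rho^1_R(\lambda,y))$ has a unique holomorphic solution near $T$, and $T_R\to T$. We must show that the two characters themselves agree.

Choose $\lambda_*$ with $\zeta=f(\lambda_*)$ good. By the identity theorem, it suffices to prove equality for $|\lambda-\lambda_*|<1/R$ and $y$ in a small ball. Suppose it fails along a sequence of such points, and denote the two characters there by $\rho_R\neq\rho_R'$.

The products of traces $t_c$ along multicurves $c$ span $\C[\mathcal M_B]$, see \cite{MS}. By Lemma \ref{loops} and \eqref{chart},
\[|t_c(\rho_R)|\asymp e^{R\,i(F_\zeta,c)},\qquad t_c(\rho_R)/t_c(\rho_R')\to1.\]
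The exponents are pairwise distinct. Hence every non-zero regular function $\phi$ is eventually non-zero at $\rho_R$ and $\rho'_R$, and
\begin{equation}\label{ratio}
\phi(\rho_R)/\phi(\rho_R')\to1.
\end{equation}

After passing to a subsequence, there is a regular function $w$ with $\delta_R=w(\rho_R')-w(\rho_R)\neq0$. There is also a non-zero polynomial $P$ with $P(Y,w)=0$, because $\dim\mathcal M_B=2n$. The components of $Y$ are algebraically independent by \eqref{chart}. So
\[p_R(x)=P\big(Y(\rho_R),\,w(\rho_R)+x\delta_R\big)\]
is eventually a non-zero polynomial, and $p_R(0)=0$. Normalise its largest coefficient to have modulus one, and pass to a limit $p\neq0$.

Apply \eqref{ratio} to the functions $(\partial_w^kP)(Y,w)$ which are not identically zero. As $Y(\rho_R)=Y(\rho'_R)$, this gives $p^{(k)}(0)=p^{(k)}(1)$ for all $k\geq0$. Thus $p$ is periodic, hence constant, and $p(0)=0$. This is a contradiction.
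\end{proof}

\subsection{Gluing}
The next lemma is a version of Kodaira's stability theorem \cite{Ko} for sequences.

\begin{lemma}\label{glue}
Let $(U_i)$ be a finite open cover of $\CP$, and let $G_{ij}$ be a cocycle for a holomorphic vector bundle $\mathcal N$ with $H^0(\mathcal N)=H^1(\mathcal N)=0$. Let $T^R_{ij}(\lambda,y)$ be holomorphic maps, defined on a fixed neighbourhood of $\overline{U_i\cap U_j}\times\{0\}$. Suppose they satisfy the cocycle relation and converge uniformly to $G_{ij}(\lambda)y$. Then for large $R$ there is a unique uniformly small system of holomorphic functions $y_i$ on $U_i$ with $y_i=T^R_{ij}(\lambda,y_j)$. It tends to zero as $R\to\infty$.
\end{lemma}
\begin{proof}
With a partition of unity $(\eta_k)$, put $\Theta_i(\lambda,y)=\sum_k\eta_k(\lambda)G_{ik}(\lambda)T^R_{ki}(\lambda,y)$. These maps are holomorphic in $y$, tend to the identity in $C^\infty$, and satisfy $\Theta_i\circ T^R_{ij}=G_{ij}\Theta_j$. They identify small continuous solutions $(y_i)$ with small sections $s$ of $\mathcal N$.

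The $y_i$ are holomorphic exactly when $\bar\partial s=e_R(s)$, where $e_R=(\bar\partial_\lambda\Theta_i)\circ\Theta_i^{-1}$ tends to zero with its derivatives. Since $\bar\partial$ has an inverse which is bounded on $C^0$, the contraction principle applies.
\end{proof}

For the spectral data of Proposition \ref{data}, we define a vector bundle $\mathcal N$ on $\CP$. Its local sections are the odd meromorphic $H$-valued functions on $\Sigma$ satisfying the following conditions.
\begin{itemize}
\item Their only poles are simple ones, at the branch points and over $0$ and $\infty$.
\item The polar coefficient lies in $H_{\mu(e)}$ at a branch point $e$, in $H_0$ over $0$, and in $\overline{H_0}$ over $\infty$.
\item They vanish over $\lambda_0$ and $\tau\lambda_0$.
\end{itemize}

\begin{lemma}\label{linear}
For large $N$, independent of $q$, we have $H^0(\mathcal N)=H^1(\mathcal N)=0$.
\end{lemma}
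\begin{proof}
The global sections are the functions $(\lambda-\lambda_0)(1+\lambda_0\lambda)P(\lambda)/(\lambda y)$, where $P$ is an $H$-valued polynomial of degree at most four. It must satisfy $P(e)\in H_{\mu(e)}$ and $P(0)\in H_0$, and its coefficient of $\lambda^4$ must lie in $\overline{H_0}$. These are $10n$ conditions on $10n$ unknowns, so $\chi(\mathcal N)=0$.

Suppose there are solutions $P$ of norm one for a sequence $N\to\infty$. Identify the spaces $H=H_0\oplus\overline{H_0}$ isometrically with one fixed such space, and pass to a limit $P_\infty\neq0$. Let $p_\pm$ be the values of $P$ at the ends of $I_j$, labelled by the sign of $h$. By \eqref{qc},
\[\frac{\|p_+\|^2+\|p_-\|^2}{K_j}\leq h(p_+)-h(p_-)\leq C\eps_j(\|p_+\|+\|p_-\|).\]
So $p_\pm=O(K_j\eps_j)$. Proposition \ref{data}(3) now gives $P_\infty(1)=0$ and $P(a_1)=o(a_1)$. Then $P(0)=-a_1P'(0)+o(a_1)$, which yields $P_\infty(0)=0$ and $P_\infty'(0)\in H_0$.

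The same argument applies to $\lambda^4\overline{P(\tau\lambda)}$. Therefore $P_\infty=\lambda(\lambda^2-1)p$ with $p\in H_0\cap\overline{H_0}=0$, a contradiction.
\end{proof}

\section{Existence of negative real sections}\label{sec4}

Fix an irreducible representation $\rho$ and a number $0<\lambda_0\leq1$. Fix spectral data as in Proposition \ref{data} for which Lemma \ref{linear} holds. The \emph{special points} of $\CP$ are $0$, $\infty$ and the images of the zeros of $f$. They form seven antipodal pairs.

Let $\mathbb K$ be a countable field containing $d,d_1,d_2$ and the integrals of $d\im\cU$ along all paths in $\Sigma$ joining zeros of $f$. Choose $q$ so that Lemma \ref{indep} holds, every $\zeta$ with rational argument is good, and Lemma \ref{systems} holds for $\mu(\lambda_0)$ in (1) and for $\mu(\lambda_1)$ in (2). All these conditions are generic. Since $\arg f$ is real analytic and not constant, $f$ takes good values on a dense set.

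\subsection{The charts}
Cover $\CP$ by finitely many small discs $U_i$, permuted freely by $\tau$. Each special point is to lie in one disc, and outside the closures of all the others. Over $U_i$ write $f=\alpha+\bar\beta$ with odd functions $\alpha,\beta$, and put
\[W_i=\alpha Z+\beta\bar Z=\cU\re Z+i\cV\im Z,\qquad\mu=\beta/\alpha.\]
Then $\re W_i=\re(fZ)$. We make these choices on one disc of each antipodal pair, and put $W_{\tau i}=\overline{W_i\circ\tau}$.

The constants in $\alpha,\beta$ are fixed as follows. At a zero of $f$ we require $\alpha=\beta=0$. At an ordinary point we require $|\beta|<|\alpha|$, which is an open and non-empty condition. At $\lambda=0$ we have $\mu(0)=0$ for every choice.

In the last two cases a dense set of choices suffices. So we may require that $\cU$ and $\cV$ differ from continuations of their branches at $\lambda_0$ by elements of $i\mathbb K$ and of $\Q d_1+\Q d_2$, respectively. By the definition of $\mathbb K$ and $d_j$, the same then holds on all discs, with one exception: on the discs around $\lambda_1$ and $\tau\lambda_1$, the constant in $\cV$ has an additional term $\pm d$.

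The discs are taken so small that $|\mu|\neq1$ on each, and that the local constructions below are defined on their closures. We describe the charts for $|\mu|<1$. For $|\mu|>1$, exchange $(\alpha,Z)$ with $(\beta,\bar Z)$ and use the opposite orientation. Write $y=(y',y'')\in\C^n\times\C^n$, and evaluate the derivatives of $\cZ$ at $(m_\mu,p_\mu)$.

\smallskip
(a) On an ordinary disc, and on the punctured disc around $\lambda_1$, take
\[\rho_R=\Op\big(m_\mu+y'/R,\ R^2\alpha^2(p_\mu+y''/R)\big),\qquad A=\alpha\,d\cZ(y).\]

(b) At a branch point, $\mu$ and $\alpha^2$ are holomorphic functions of $\lambda$, and $\alpha^2$ has a simple zero. Take
\[\rho_R=\Op\big(m_\mu+y'/R,\ R^2(\alpha^2p_\mu+y''/R)\big),\qquad A=\alpha\,\partial_m\cZ(y')+\alpha^{-1}\partial_p\cZ(y'').\]

(c) At $\lambda=0$, where $\alpha$ has a simple pole, take
\[\rho_R=\Op\big(m_\mu+\lambda y'/R,\ R^2\alpha^2(p_\mu+y''/R)\big),\qquad A=\alpha\big(\lambda\,\partial_m\cZ(y')+\partial_p\cZ(y'')\big).\]
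For holomorphic $y(\lambda)$, these opers form a family of $\lambda$-connections in the frame $(\psi,\lambda\psi')$. By Lemma \ref{vary} they define a local section of $\MDH(M)$. Its value at $0$ has a smooth spectral curve, so it is stable.

(d) At $\lambda_0$, Lemma \ref{systems}(1) gives a holomorphic family of regular Higgs fields $\Psi(m,p)$, with determinant $-p$, on the bundles underlying the flat connection $\nabla^\rho$. Let $\rho_R$ be the monodromy of
\[\nabla^\rho-R\alpha\,\Psi(m_\mu+y'/R,\ p_\mu+y''/R).\]
Here $A=\theta(\lambda)+\alpha\,d\cZ(y)$, where $\chi_*e^{\theta(\lambda)}$ is the abelian holonomy for $y=0$. Note that $\rho_R(\lambda_0,y)=\rho$ for all $y$.

\smallskip
On $\tau U_i$ use $\overline{\rho_R(\tau\lambda,\bar y)}$. By Lemma \ref{wkb} and Taylor expansion of $\cZ$, all these families are charts with phase $W_i$ away from the special points, with the indicated $A$. All their values are irreducible.

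For holomorphic $y(\lambda)$, the functions $A(\lambda,y(\lambda))$ in (b) and (c) are exactly the local sections of $\mathcal N$. In (d) they are the holomorphic functions with value $\theta(\lambda_0)$ at $\lambda_0$. By Lemma \ref{linear} there is a unique odd meromorphic function $w\colon\Sigma\to H$ which has this form in every chart and is holomorphic over $\lambda_1$ and $\tau\lambda_1$.

It remains to fill the puncture at $\lambda_1$. By Lemma \ref{systems}(2), choose $x\in H_\R$ such that $w(\lambda_1)+2\pi ix$ is the parameter $\theta$ of a regular triple.

\smallskip
(e) On a smaller disc around $\lambda_1$, and for $y\in H$ near $w(\lambda_1)+2\pi ix$, let $(E,\nabla,\Psi)$ be the triple with parameters $(\mu(\lambda),y)$. Let $\rho_R$ be the monodromy of $\nabla-R\alpha\Psi$. This is a chart with the same phase as the punctured disc, and with $A=y$. Its values are irreducible. We use the conjugate chart at $\tau\lambda_1$.

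\subsection{The sections}

\begin{proposition}\label{exist}
Along a sequence $R\to\infty$ there are pairwise distinct stable real sections $s_R$ with $s_R(\lambda_0)=\rho$. They are given in the above charts by holomorphic functions $y_i(\lambda)$ which are bounded independently of $R$.
\end{proposition}
\begin{proof}
Let $U_1$ be the disc around $\lambda_1$. On overlaps, the differences $W_i-W_j$ are locally constant and lie in
\[i\mathbb K\re Z+i(\Q d_1+\Q d_2)\im Z,\]
except that on the sheet $\Omega$ the difference $W_j-W_1$ has the additional term $id\im Z$, and similarly at $\tau\lambda_1$.

By Lemma \ref{indep} and Proposition \ref{data}(2), the coordinates of $d\im Z$ are linearly independent over $\Q$, even modulo the span of the coordinates of all the other terms. By Kronecker's theorem there is a sequence $R\to\infty$ along which, modulo $2\pi i\Lambda$,
\[R(W_j-W_1)\to2\pi ix,\qquad R(W_i-W_j)\to0\ \text{ on overlaps not involving }U_1,\tau U_1.\]
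The limits at $\tau U_1$ are determined by conjugation.

Proposition \ref{match} gives transition maps $T^R_{ij}$. By uniqueness they satisfy the cocycle relation and are compatible with $\tau$. Their limits are affine, with linear part a cocycle for $\mathcal N$. The limiting gluing problem is solved by $A_i=w$, with $A_i=w+2\pi ix$ in the two charts at $\lambda_1$ and the conjugate shift at $\tau\lambda_1$.

Shrink the punctured discs to annuli, centre the coordinates $y$ at this solution, and apply Lemma \ref{glue}. The resulting local families agree on overlaps, so they define a stable section $s_R$. It is real by the uniqueness in Lemma \ref{glue}, and $s_R(\lambda_0)=\rho$ by (d). At an ordinary point some trace of $s_R$ tends to infinity by \eqref{chart}. So the sections are pairwise distinct along a subsequence.
\end{proof}

\subsection{The sign}\label{signsec}
Let $z_0$ be a zero of $q$. For a lift $\nabla^\lambda$ of $s_R$, let $\mathcal E_\lambda$ be the space of parallel sections on a small disc around $z_0$. Equation \eqref{sign} gives antilinear isomorphisms $J\colon\mathcal E_{\tau\lambda}\to\mathcal E_\lambda$. They are compatible with determinants and with monodromy, and $J^2$ is the sign of $s_R$.

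Let $\lambda$ be a point which is not special. The singular leaves of $F_{f(\lambda)}$ cut the disc into three sectors, which we order cyclically. In the $k$-th sector choose a point $z_k$ near $z_0$, and lift it to $S$ so that $x_k=\re\int_{z_0}^{z_k}f\omega>0$. Choose an increasing loop through this lift. The repelling eigenline of its monodromy defines a line $\C v_k\subset\mathcal E_\lambda$, where we normalise $|v_k(z_k)|=1$.

By Lemma \ref{wkb}, this line lies in the cone of solutions which grow towards $z_0$. Any two of the points are joined by an increasing arc passing near $z_0$. So the same lemma gives
\[|\det(v_k,v_l)|\asymp e^{R(x_k+x_l)}\qquad(k\neq l).\]
For a second choice $v_k'$ in the same sector, Gronwall's inequality gives $\det(v_k,v_k')=O(e^{R(|x_k-x_k'|+\eta)})$ for every $\eta>0$. Thus the three lines are distinct, and
\[\frac{\det(v_1,v_1')\det(v_2,v_3)}{\det(v_1,v_2)\det(v_1',v_3)}\longrightarrow0,\]
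with the analogous limits for the other sectors. In a projective coordinate sending one triple to $0,1,\infty$, any other choice is therefore close to it.

Rescale the $v_k$ so that $\det(v_1,v_2)\det(v_2,v_3)\det(v_3,v_1)=1$. This determines the cubic $v_1v_2v_3\in\mathrm{Sym}^3\mathcal E_\lambda$ up to sign. Close triples have canonically identified pairs of cubics. For large $R$ we therefore obtain a double covering $\mathcal L$ of the complement of fixed small discs around the special points.

The map $J$ acts on $\mathcal L$ and covers $\tau$. Since a cubic has odd degree, the square of this action is the sign of $s_R$. On a $\tau$-invariant simple closed curve, a lift of $\tau$ to a double covering is an involution exactly when the covering is trivial. Hence
\begin{equation}\label{criterion}
\text{the sign of $s_R$ is the monodromy of $\mathcal L$ along such a curve.}
\end{equation}

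\begin{lemma}\label{minus}
The monodromy of $\mathcal L$ around each finite special point is $-1$.
\end{lemma}
\begin{proof}
We compute in the chart containing the point. Its frames trivialise the projective bundle $\mathbb P\mathcal E$ over the whole disc. This also holds at $\lambda=0$, since two lifts of a stable section are locally gauge equivalent.

Choose a coordinate $z$ with $p_\mu=z\,dz^2$. In a frame which is holomorphic over the disc, the connections on a circle around the special point have the form
\[d-R\begin{pmatrix}0&c_1\\c_2z&0\end{pmatrix}dz+O(1).\]
Here $(c_1,c_2)=(1,\alpha^2)$ in case (b), and $c_1=c_2=\alpha$ in cases (c), (d) and (e). In every case $c_2$ has winding number $\pm1$.

Deform the bounded term to zero, and move the three lines within their cones. By the estimate above they stay distinct. We may thus replace them by the three recessive solutions of the Airy equation $\psi''=R^2c_1c_2z\psi$. At $z=0$ their slopes in our frame are a fixed non-zero multiple of the three cube roots of $\varrho=c_2/c_1^2$.

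The normalised cubic is therefore a constant times $\varrho^{-1/2}(e_1^3+C\varrho\,e_2^3)$, with $C$ constant. Its monodromy is $-1$, because $\varrho$ has odd winding number.
\end{proof}

\begin{theorem}\label{flat}
For every $\lambda_0\in\C^*$ and every irreducible representation $\rho$, infinitely many stable negative real sections pass through $(\lambda_0,\rho)$.
\end{theorem}
\begin{proof}
Using the real structure and the circle action, we may assume $0<\lambda_0\leq1$. Take the sections of Proposition \ref{exist}. Choose a $\tau$-invariant simple closed curve avoiding the special points. Its side containing $0$ contains exactly one point of each of the seven antipodal pairs. By \eqref{criterion} and Lemma \ref{minus}, the sign is $(-1)^7=-1$.
\end{proof}

\section{Sections through Higgs pairs}\label{sec5}

We now prescribe a stable Higgs pair $(E,\Phi)$ at $\lambda=0$. Here the function $f$ will be constant, and the chart at $0$ will come from a rational curve of Higgs pairs. We write $\mathcal H=-\det$ for the Hitchin map.

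\subsection{Lines}
For small $\hbar$, let $\mathcal X_{m,\hbar}\to\CP$ be the following fibration. Its fibre over $t\in\C$ is the moduli space of stable $\hbar t$-connections on $M_m$. For $t\neq0$, division by $t$ identifies this with the moduli space of stable $\hbar$-connections, and we use that identification to extend the fibration to $t=\infty$.

A \emph{line} is a section $\ell$ of $\mathcal X_{M,0}$. The lines we construct are given by a bundle $\mathcal E\to M\times\CP$ with a trace-free Higgs field $\phi$ taking values in $K\boxtimes\mathcal O(1)$. We call such a line \emph{odd} if $\mathcal E$ has odd degree on $\{z\}\times\CP$.

We call it \emph{rigid} if $\mathcal H(\ell(\infty))$ has simple zeros, and no non-zero section of its normal bundle both vanishes at $0$ and is tangent to the Hitchin fibre at $\infty$.

\begin{proposition}\label{lines}
If there is a rigid odd line with $\ell(0)=(E,\Phi)$, then infinitely many stable negative real sections have the value $(E,\Phi)$ at $\lambda=0$.
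\end{proposition}
\begin{proof}
The symplectic form has weight one under scaling, so the normal bundle of $\ell$ has degree $n$. The subsheaf in the definition of rigidity then has Euler characteristic zero, and its $H^1$ vanishes as well.

Extend $\mathcal H$ to local holomorphic coordinates $p$ on the family of moduli spaces near $\ell(\infty)$. By Kodaira's theorem \cite{Ko}, the nearby sections of the fibrations $\mathcal X_{m,\hbar}$ form a holomorphic family $\ell(m,\hbar,x,p)$. Here $x$ is the value at $0$, and $p$ is the coordinate of the value at $\infty$. Varying $p$, we may assume that $\zeta=1$ is good for $q=\mathcal H(\ell(\infty))$.

Represent $m\in\C^n$ by a Beltrami differential $\mu(m)$ which is linear in $m$, and put $x_R(y)=(\bar\partial_E-\mu(y')\Phi/R,\Phi)$. For $|\lambda|<2$, evaluate
\[\ell\big(\lambda y'/R,\ 1/R,\ x_R(y),\ q+y''/R\big)\]
at $t=R\lambda$. This is a $\lambda$-connection on $M_{\lambda y'/R}$. Let $\rho_R(\lambda,y)$ be its monodromy. By Lemma \ref{vary}, every holomorphic function $y(\lambda)$ gives a stable local section of $\MDH(M)$ with value $(E,\Phi)$ at $0$.

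For $\lambda\neq0$, divide by $t$. We obtain an $R^{-1}$-connection at distance $O(R^{-1})$ from $\ell(\infty)$. Its coordinate $p$ is $q+(y''+\xi/\lambda)/R+O(R^{-2})$ for a constant $\xi$. By Lemma \ref{wkb}, $\rho_R$ is a chart for $f=1$ with phase $Z$, and
\[A=\theta+\lambda^{-1}\theta'+\lambda\,\partial_m\cZ(y')+\partial_p\cZ(y'')\]
for constants $\theta,\theta'\in H$. The conjugate chart on $|\lambda|>1/2$ has phase $\bar Z$.

Choose $R\to\infty$ with $R(Z-\bar Z)\to0$ modulo $2\pi i\Lambda$, and apply Proposition \ref{match}. The limiting vector bundle consists of the holomorphic $H$-valued functions with value in $H_0$ at $0$ and in $\overline{H_0}$ at $\infty$. It is $\mathcal O(-1)^{2n}$. As in Proposition \ref{exist}, Lemma \ref{glue} gives infinitely many stable real sections through $(E,\Phi)$.

We compute the sign by \eqref{criterion} on the unit circle. Deform $y(\lambda)$ to zero, so that we are dealing with a single section of $\mathcal X_{M,1/R}$. The construction of $\mathcal L$ applies on the whole disc $|t|\geq R$, including $\infty$. So $\mathcal L$ is trivial when it is formed with a frame extending over that disc.

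Since the line is odd, a projective frame extending over $|t|\leq R$ differs from this one by the non-trivial loop in $\mathrm{PSL}(2,\C)$. This changes the monodromy of a cubic by $-1$. Hence the sections are negative.
\end{proof}

\subsection{Existence of rigid odd lines}

\begin{proposition}\label{construct}
Let $(E,\Phi)$ be stable with $q_0=-\det\Phi\neq0$. If $g=2$, assume that $q_0$ has simple zeros. Then there is a rigid odd line with $\ell(0)=(E,\Phi)$.
\end{proposition}
\begin{proof}
Let $F$ be the zero divisor of $\Phi$, with defining section $s_F$, and write $q_0=s_F^2q_0'$. Put $V=H^0(K^2(-F))$ and $r=\dim V$. Since $\Phi/s_F$ vanishes nowhere, $E$ is the direct image of a line bundle on the reduced curve $S'=\{\eta^2=q_0'\}$ in the total space of $K(-F)$, see \cite{BNR}. Let $e$ be the class of this line bundle in
\[G=\Pic(S')/\Pic(M).\]

The Lie algebra of $G$ is $H^1(K^{-1}(F))=V^*$. Its group of components is generated by the class $[\tilde z]$ of a smooth point of $S'$. We take all points $\tilde z$ on one irreducible component, and write $z$ for their images in $M$. The derivative of $\tilde z\mapsto[\tilde z]$ is evaluation at $z$, up to a non-zero factor.

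\emph{Step 1: a family of lines.} For $b\in V$ and $q_2\in H^0(K^2)$, put
\[q_t=q_0+t\,s_Fb+t^2q_2,\qquad\Delta=b^2-4q_0'q_2.\]
For general $(b,q_2)$, the zeros of $q_2$ are simple and disjoint from $F$. If $g\geq3$, the squares of $1$-forms have codimension $2g-3\geq3$ in $H^0(K^2)$. So we may also assume that no $q_t$ with $t\neq0$ is a square. We treat $g=2$ in Step 3.

General points $z_1,\dots,z_r$ impose independent conditions on $V$, and hence on $H^0(K^2)$. The triples $(\tilde z,b,q_2)$ with $\Delta(z_j)=0$ for all $j$ therefore form a smooth irreducible variety of dimension $r+n$. At its general point $\Delta\not\equiv0$: one can vary $q_2$ if $r<n$, and choose $b$ non-zero at the zeros of $q_0$ if $r=n$. So this variety maps dominantly, and generically \'etale, to the space of pairs $(b,q_2)$.

Consequently, for configurations $\tilde z$ in a dense Zariski open set $\mathcal C$, there is a general pair $(b,q_2)$ such that the $z_j$ are simple zeros of $\Delta$ and $b(z_j)q_0(z_j)\neq0$. For fixed $q_2$, differentiating $\Delta(z_j)=0$ shows that $b\mapsto(\tilde z_j)$ is a local biholomorphism.

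Let $\pi\colon Y\to M\times\CP$ be the double covering $\eta^2=q_t$. Over $z_j$ it is smooth, and its fibre has two components. Let $\Gamma_j$ be the one through $\tilde z_j$. Choose a local square root $a$ of $q_2$ near $F$, and let $\mathcal I$ be the ideal sheaf of the curve $\{s_F=0,\ \eta=ta\}$. For integers $n_j$, put
\[\mathcal E=\pi_*\,\mathcal I\Big(\sum_jn_j\Gamma_j\Big),\]
and let $\phi$ be multiplication by $\eta$. Near $F$,
\begin{equation}\label{local}
\phi=\begin{pmatrix}ta&s_Fq_0'+tb+t^2(q_2-a^2)/s_F\\s_F&-ta\end{pmatrix}.
\end{equation}
Elsewhere $\phi$ does not vanish, since the sheaf is invertible on $Y$.

The bundle $\mathcal E$ has degree $-1$ on $\{z\}\times\CP$. Its fibre at $t=0$ has zero divisor $F$ and class $\sum n_j[\tilde z_j]\in G$. If this class is $e$, then twisting by a line bundle from $M$ gives an odd line through $(E,\Phi)$. The fibres at $t\neq0$ are stable, because their spectral curves are integral.

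\emph{Step 2: solving $\sum n_j[\tilde z_j]=e$.} Let $G^0$ be the identity component of $G$, and let $G_0$ be the Zariski closure of its torsion subgroup. Then $B=G^0/G_0$ is a vector group. The abelian quotient of $G^0$ has dimension at least $g-1$, and $B=0$ under our hypothesis for $g=2$. In all cases $r\geq\dim B+2$.

Let $\iota(\tilde z)\in B$ be the class of $[\tilde z]-[\tilde z_*]$, for a fixed point $\tilde z_*$. The image of $\iota$ spans $B$ affinely. For a general configuration, any $r-1$ of the points $\iota(\tilde z_j)$ already do so. Hence there are non-zero complex numbers $x_j$ with
\[\sum x_j=0,\qquad\sum x_j\,\iota(\tilde z_j)=0.\]
The left side of the second equation is a submersion in $\tilde z\in\mathcal C$. So the equation is solvable in $\mathcal C$ for a dense Zariski open set of vectors $x$ with sum zero. This set contains an integer vector $(m_j)$ with non-zero entries.

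The map $\tilde z\mapsto\sum m_j[\tilde z_j]\in G^0$ is \'etale on $\mathcal C$. Its image meets $G_0$ in a non-empty Zariski open set, so it contains a torsion point. Multiplying $(m_j)$ by the order of this point, we obtain a pair $(b_0,q_2)$ at which
\[b\longmapsto\sum m_j[\tilde z_j(b)]\]
vanishes and is a local biholomorphism.

Write $e=k_0[\tilde z_1(b_0)]+\exp\upsilon$ with $k_0\in\Z$ and $\upsilon\in V^*$. For large $k$, the implicit function theorem gives a solution $b$ near $b_0$ of
\[\log\sum m_j[\tilde z_j(b)]=\frac1k\Big(\upsilon+k_0\log\big([\tilde z_1(b_0)]-[\tilde z_1(b)]\big)\Big).\]
With $n_j=km_j+k_0\delta_{j1}$, we then have $\sum n_j[\tilde z_j]=e$. The derivative of the left side with respect to $b$ is invertible.

\emph{Step 3: genus two.} Here $F=0$, and $e\in G^0$, so we take $k_0=0$. For general $(b,q_2)$ the discriminant $\Delta$ has simple zeros. So $Y$ is smooth and no $q_t$ is zero.

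There are finitely many $t\in\C^*$ for which $q_t$ is a square. At such a value the fibre of $Y$ is $C^++C^-$, with $C^+\cdot C^-=2$. Smoothness of $Y$ implies that $t\mapsto q_t$ meets the cone of squares transversally. These fibres therefore persist when $b$ varies.

Take $k$ divisible by four. The degrees of $\sum n_j\Gamma_j$ on $C^\pm$ are then $\pm4c$ for some integer $c$. Add the divisor $c(C^+-C^-)$, which makes both degrees zero. This changes neither $\det\mathcal E$ nor the fibre at $t=0$.

The invariant line subbundles of the fibre at $t$ now have the same degrees as in the Hitchin section. So this fibre is stable as well.

\emph{Step 4: rigidity.} Let $\mathcal N_\ell$ be the normal bundle of the line. The Hitchin flows $\nu\mapsto\nu\phi$ define a subsheaf
\[\mathcal F=H^1(M,K^{-1})\otimes\mathcal O(-1)\subset\ker d\mathcal H\subset\mathcal N_\ell.\]
We claim that $\mathcal F=\ker d\mathcal H$ for $t\neq0$, and that $t\cdot\ker d\mathcal H\subset\mathcal F$ near $t=0$.

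The three maps $\nu\mapsto\nu\phi$, $X\mapsto[\phi,X]$ and $X\mapsto\tr(\phi X)$ form the Koszul complex of the three entries of $\phi$. Its homology is annihilated by the ideal they generate. By \eqref{local}, this ideal is $(s_F,t)$ near $F\times\{0\}$, and it is the unit ideal elsewhere.

Represent an element of $\ker d\mathcal H$ by a \v Cech cocycle $(X_{ij},\dot\phi_i)$. Then $t\dot\phi_i=[\phi,X_i]$ locally, and the factor $t$ is unnecessary away from $t=0$. After subtracting this coboundary, we are left with a cocycle commuting with $\phi$. It is a multiple of $\phi$, because $\phi$ vanishes only in codimension two. This proves the claim.

Now let $\xi\in H^0(\mathcal N_\ell)$ vanish at $0$ and be tangent to the Hitchin fibre at $\infty$. The image of $d\mathcal H$ at $(E,\Phi)$ consists of differentials vanishing on $F$. So $d\mathcal H(\xi)=t\,s_F\dot b$ for some $\dot b\in V$.

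Let $\xi_1$ be the section obtained by varying $b$ in the direction $\dot b$ in our construction. Then $\xi-\xi_1$ lies in $\ker d\mathcal H$. Its value $-\xi_1(0)$ at $0$ is tangent to the $G$-orbit. It lies in the image of $\mathcal F$, since $H^1(K^{-1})\to H^1(K^{-1}(F))$ is surjective. By the claim, $\xi-\xi_1$ is a global section of $\mathcal F$, and so it is zero.

Thus $\xi_1(0)=0$. By the last statement of Step 2 this forces $\dot b=0$, and hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Part (1) is Theorem \ref{flat}. For $\lambda_0=0$, part (2) follows from Propositions \ref{lines} and \ref{construct}. Part (3) follows from Proposition \ref{zero} and the uniqueness of the twistor line through a point. The case $\lambda_0=\infty$ follows by applying the real structure.
\end{proof}

\end{document}
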